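\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{definition}{\sc Definition}[section]
\newtheorem{theorem}[definition]{\sc Theorem}
\newtheorem{lemma}[definition]{\sc Lemma}
\newtheorem{proposition}[definition]{\sc Proposition}
\newtheorem{remark}[definition]{\sc Remark}
\numberwithin{equation}{section}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\ddt}{\frac{\d}{\d t}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Dc}{\overline{D_r}}

\begin{document}

\title[Strongly irreversible Allen-Cahn equation]
{A short proof of well-posedness and smoothing for the strongly irreversible Allen-Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the well-posedness and smoothing theorem of Akagi and Efendiev for $u_t=(\Delta u-u^3+\kappa u)_+$. Even for rough data, the solution is obtained at once as an ordinary gradient flow of the Allen-Cahn energy with an exact penalty. No approximate solutions are needed. The reformulation as an obstacle problem, the global attractor and the convergence to equilibria follow from the same construction. In addition, uniqueness and comparison are proved for all $L^2$ solutions in every dimension. One estimate of the original statement needs a correction in dimension four; the corrected estimate is proved, and a counterexample shows that the correction is necessary.
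\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:I}

In phase field models of damage and fracture, the phase parameter diffuses but is not allowed to decrease. A model equation with these two features was studied by Akagi and Efendiev~\cite{AE}:
\begin{equation}\tag{P}
u_t=\big(\Delta u-u^3+\kappa u\big)_+ \ \mbox{ in } \Omega\times(0,\infty),
\quad u|_{\partial\Omega}=0,\quad u|_{t=0}=u_0 .
\end{equation}
Here $\kappa>0$ and $\Omega\subset\mathbb R^N$ is a smooth bounded domain. With $Au:=-\Delta u+u^3-\kappa u$, the equation is equivalent to
\begin{equation}\label{pde}
u_t+Au=\mu,\quad \mu\ge0,\quad u_t\ge0,\quad \mu\,u_t=0,
\end{equation}
and then $u_t=(Au)_-$ and $\mu=(Au)_+$. (The multiplier in~\cite{AE} is $\eta=-\mu$.) Their main theorem~\cite[Theorem 3.2]{AE} says that (P) is solvable for $L^2$ data obeying a one-sided bound on $Au_0$, that the solution enters $H^2(\Omega)$ instantly, and that it is unique and stable in several classes. They also show that the solution they construct solves the obstacle problem
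\begin{equation}\label{obs}
u_t+Au=\mu,\quad \mu\ge0,\quad u\ge u_0,\quad \mu\,(u-u_0)=0 .
\end{equation}

The purpose of the present paper is to prove these results in a simpler way. The two difficulties are to bound $\mu$ in $L^2(\Omega)$ and to keep the relation $\mu u_t=0$ when the data are rough. To avoid both, we prescribe the bound on $\mu$ beforehand. For regular $u_0$, put $g=(Au_0)_+$ and let $u$ be the \emph{unconstrained} $L^2$ gradient flow, starting from $u_0$, of
$$
v\mapsto \int_\Omega\Big(\frac12|\nabla v|^2+\frac14v^4-\frac\kappa2v^2+g\,(u_0-v)_+\Big)\,\d x .
$$
Then $u_t+Au=\mu$ with $0\le\mu\le g$, and $\mu=0$ where $u>u_0$. Comparison with $u_0$ gives $u\ge u_0$. Comparison with $u(\cdot+h)$ then gives $u_t\ge0$. Where $\mu>0$, the function $u$ has not yet left $u_0$, so that $\mu u_t=0$. Since the last term of the functional makes sense for any $u_0,g\in L^2(\Omega)$, rough data are handled in the same step.

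Section~\ref{S:irr} reviews earlier work and the origin of the ideas used here. In Section~\ref{S:wp} we state the main theorem and prove its uniqueness part. The statement differs from that of~\cite{AE} in one exponent for $N=4$, where the printed estimate is false (see Remark~\ref{R:four} and Appendix~\ref{A:four}). Section~\ref{S:e} proves existence and smoothing, which completes the proof. The last two sections are not needed for the main theorem. Section~\ref{S:ref} shows that \emph{every} solution of (P) solves \eqref{obs}, a point left open in~\cite[Remark 5.2]{AE}. Section~\ref{S:long} recovers the long-time results of~\cite{AE}.

\medskip\noindent
{\bf Notation.} We write $s_\pm=\max\{\pm s,0\}$, $\|\cdot\|_p$ for the $L^p(\Omega)$-norm and $(\cdot,\cdot)$ for the inner product of $H:=L^2(\Omega)$. The domain $\Omega$ is omitted from function spaces, and $C_w$ denotes weak continuity. Set
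\begin{gather*}
V:=H^1_0\cap L^4,\quad X:=H^2\cap H^1_0\cap L^6,\\
\phi(v):=\tfrac12\|\nabla v\|_2^2+\tfrac14\|v\|_4^4,\quad Bv:=-\Delta v+v^3=Av+\kappa v,
\end{gather*}
with $\phi=\infty$ on $H\setminus V$. Constants may always depend on $\Omega$, $\kappa$ and a fixed time horizon $T$.

\section{Irreversible equations and obstacle problems}\label{S:irr}

\subsection{Doubly nonlinear equations}
In~\cite{AE}, problem \eqref{pde} is solved for $u_0\in X$ by the theory of doubly nonlinear equations of Barbu~\cite{Barbu} and Arai~\cite{Arai}. The multiplier is estimated by differentiating a Yosida approximation in time. Two further limit passages, with compactness arguments and Minty's trick, reach the rougher data. The link with \eqref{obs} is then derived from a pointwise monotonicity of the approximate multipliers and from Mosco convergence. The study of traveling waves in~\cite{AKN} builds on the same theory. None of these steps is used below.

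\subsection{Time discretization}
Akagi and Kimura~\cite{AK} solved the unidirectional diffusion equation by an implicit scheme made of elliptic obstacle problems, and proved a comparison principle for it. Kimura and Negri~\cite{KN} constructed weak solutions for quadratic energies and $H^1_0$ data, also by discretization. For autonomous quadratic energies they proved that the irreversible flow equals the gradient flow with the fixed obstacle $u_0$. Together with~\cite[Theorem 5.1]{AE}, this is the closest precedent for our approach. They also indicate that weak solutions exist for double-well potentials and data of finite energy.

\subsection{Exact penalties and monotone solutions}
That a penalty of $L^1$ type can enforce an obstacle exactly is known; see Tran, Schaeffer, Feldman and Osher~\cite[Theorem 3.1]{TSFO} for the elliptic problem with a smooth obstacle and a constant weight. The bound $0\le\mu\le g$ is an inequality of Lewy-Stampacchia type, and the weight $g$ is modeled on the bounded penalization of~\cite{LS}. Comparing a solution with its time translates is a classical way to prove monotonicity (cf.~\cite{Sattinger}). What is added here is that these devices solve (P) directly for the whole class of data in~\cite{AE}. Section~\ref{S:ref} uses least superharmonic majorants from potential theory, much as concave envelopes are used in the Alexandrov maximum principle.

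\section{Existence of $L^2$ solutions}\label{S:wp}

We use the notion of solution of~\cite[Definition 3.1]{AE}.

\begin{definition}\label{D:sol}
A \emph{solution} of {\rm(P)} is a function $u\in C([0,\infty);H)$ with $u(0)=u_0$ such that
$$
u\in W^{1,2}(\delta,T;H)\cap C([\delta,T];V)\cap L^2(\delta,T;H^2)\cap L^6(\delta,T;L^6)
$$
whenever $0<\delta<T<\infty$, and such that \eqref{pde} holds a.e.\ for some $\mu\in L^\infty(0,\infty;H)$. Solutions of the obstacle problem are defined likewise, with \eqref{obs} in place of \eqref{pde}.
\end{definition}

For $r>0$, put
$$
D_r:=\big\{v\in X\colon \|(Av)_+\|_2^2\le r\big\},
$$
and let $\Dc$ be the closure of $D_r$ in $H$. The main theorem is the following.

\begin{theorem}[Well-posedness and smoothing effect]\label{T:ex}
Let $r>0$.
\begin{enumerate}
\item[(i)] For each $u_0\in\Dc$, problem {\rm(P)} has a solution $u$ such that $u(t)\in D_r$ for all $t>0$ and, for every $T>0$,
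\begin{gather*}
u\in L^2(0,T;H^1_0)\cap L^4(0,T;L^4)\cap C_w((0,T];X)\cap C((0,T];V),\\
t^{1/2}u_t\in L^2(0,T;H),\quad t^{1/2}u\in L^\infty(0,T;H^1_0)\cap L^2(0,T;H^2),\\
t^{1/4}u\in L^\infty(0,T;L^4),\quad t^{1/6}u\in L^6(0,T;L^6),\\
tu_t\in L^2(0,T;H^1_0),\quad tu\in L^\infty(0,T;H^2),\quad t^{1/3}u\in L^\infty(0,T;L^6).
\end{gather*}
\item[(ii)] If $u_0\in\Dc\cap V$, in particular if $u_0$ is in the closure of $D_r$ in $V$, then also
\begin{gather*}
u\in W^{1,2}(0,T;H)\cap L^2(0,T;H^2)\cap L^6(0,T;L^6)\cap C([0,T];V),\\
t^{1/2}u_t\in L^2(0,T;H^1_0),\quad t^{1/2}u\in L^\infty(0,T;H^2),\quad t^{1/6}u\in L^\infty(0,T;L^6).
\end{gather*}
\item[(iii)] If $u_0\in X$, then also $u\in C_w([0,T];X)$ and $u_t\in L^2(0,T;H^1_0)$.
\end{enumerate}
Next fix $T>0$, let $u_1,u_2\in C([0,T];H^1_0)$ be solutions of {\rm(P)} with possibly different data, and set $w:=u_1-u_2$, $y:=\|w\|_2^2+\|\nabla w\|_2^2$.
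\begin{enumerate}
\item[(iv)] If $N\le3$, then
\begin{equation}\label{cd}
y(t)\le y(0)\,e^{Ct}\quad\mbox{ for } t\in[0,T],
\end{equation}
where $C$ depends only on $\sup_{(0,T)}\|\nabla u_i\|_2$, $i=1,2$.
\item[(v)] Let $u_1,u_2\in L^2(0,T;H^2)\cap L^6(0,T;L^6)$. If $N\le3$, then \eqref{cd} holds with $C$ depending only on their norms in these two spaces. If $N=4$, then, with $C$ independent of the solutions,
\begin{equation}\label{cd4}
y(t)\le y(0)\exp\Big(C\sum_{i=1}^2\int_0^t\big(1+\|u_i\|_{H^2}^2+\|u_i\|_6^6\big)\,\d s\Big).
\end{equation}
\item[(vi)] For any $N$, if $u_1,u_2\in L^\infty(\Omega\times(0,T))$, then \eqref{cd} holds with $C$ depending only on their norms in this space.
\end{enumerate}
In each of the classes {\rm(iv)--(vi)}, the initial datum therefore determines the solution.
\end{theorem}

\begin{remark}[Dimension four]\label{R:four}{\rm
In~\cite[Theorem 3.2 (v)]{AE}, the form \eqref{cd} is asserted for $N=4$ too. The Gronwall coefficient in that proof is only integrable in time, so the argument gives \eqref{cd4}. In particular $y(t)\le Cy(0)$ on $[0,T]$, with $C$ depending only on the norms in (v). Appendix~\ref{A:four} shows that \eqref{cd} cannot hold with such a constant. All other assertions of~\cite[Theorem 3.2]{AE} are contained in the statement above.
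}\end{remark}

The uniqueness part is already short in~\cite{AE}, and we keep their test function.

\begin{proof}[Proof of {\rm(iv)--(vi)}]
With $q:=u_1^2+u_1u_2+u_2^2\ge0$, we have
$$
w_t-\Delta w+w=(\kappa+1-q)w+\mu_1-\mu_2 ,
$$
and $(\mu_1-\mu_2)w_t\le0$ by \eqref{pde}. Testing by $w_t$ and using Young's inequality, we get
$$
y'\le\tfrac12\|(\kappa+1-q)w\|_2^2\le(\kappa+1)^2y+\|qw\|_2^2\quad\mbox{ a.e.~in }(0,T).
$$
The H\"older and Sobolev inequalities give $\|qw\|_2^2\le C(\|u_1\|_p^4+\|u_2\|_p^4)\,y$ with $p=\infty$ for any $N$, with $p=6$ for $N\le3$, and with $p=8$ for $N=4$. Moreover $\|v\|_6\le C\|\nabla v\|_2$ for $N\le3$, while for $N=4$ the Gagliardo-Nirenberg inequality gives
$$
\|v\|_8^4\le C\|v\|_{H^2}\|v\|_6^3\le C\big(\|v\|_{H^2}^2+\|v\|_6^6\big).
$$
Since $y$ is continuous at $0$, Gronwall's inequality yields (iv), (vi) and \eqref{cd4}. Finally, $|\partial_tu_i|\le|Au_i|$ implies
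$$
\sup_{(0,T)}\|\nabla u_i\|_2^2\le\frac1T\int_0^T\|\nabla u_i\|_2^2\,\d t+2\int_0^T\|\Delta u_i\|_2\|Au_i\|_2\,\d t .
$$
The right-hand side is controlled by the norms in (v). Hence (v) for $N\le3$ follows from (iv).
\end{proof}

\section{Exact penalty and energy inequalities}\label{S:e}

\subsection{Standard facts}
We use the following textbook results. None of them involves a constraint on $u_t$ or an obstacle. Let $\Phi:H\to[0,\infty]$ be convex and lower semicontinuous, with dense domain.

\begin{enumerate}
\item[(F1)] For each $u_0\in H$, the problem $u_t+\partial\Phi(u)\ni\kappa u$, $u(0)=u_0$, has a solution $u\in C([0,\infty);H)\cap W^{1,2}_{\rm loc}((0,\infty);H)$. If $\Phi(u_0)<\infty$, then $u_t\in L^2(0,T;H)$ for all $T$ \cite[Theorem 3.6 and Proposition 3.12]{HB1}.
\item[(F2)] If $u\in W^{1,2}(s,T;H)$, $\xi\in L^2(s,T;H)$ and $\xi\in\partial\Phi(u)$ a.e., then $\Phi(u)$ is absolutely continuous on $[s,T]$, with derivative $(\xi,u_t)$ \cite[Lemme 3.3]{HB1}.
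\item[(F3)] If $j:H\to\mathbb R$ is convex and continuous, then $\partial(\Phi+j)=\partial\Phi+\partial j$ \cite[Corollaire 2.11]{HB1}.
\item[(F4)] One has $\partial\phi=B$ with domain $X$, and $\|v\|_{H^2}^2+\|v\|_6^6\le C\|Bv\|_2^2$ on $X$ (see~\cite{HB2}; the estimate comes from $(-\Delta v,v^3)\ge0$ and elliptic regularity).
\end{enumerate}

For $a,g\in H$ with $g\ge0$, the functional $j_{a,g}(v):=\int_\Omega g\,(a-v)_+\,\d x$ is convex and continuous on $H$. Its subdifferential is computed pointwise: $-\mu\in\partial j_{a,g}(v)$ means that
\begin{equation}\label{dj}
0\le\mu\le g,\quad \mu=g\ \mbox{ on }\{v<a\},\quad \mu=0\ \mbox{ on }\{v>a\}.
\end{equation}
Furthermore, for $v_1,v_2\in X$, integration by parts shows that
\begin{equation}\label{mono}
(Av_1-Av_2,z)\ge\|\nabla z\|_2^2-\kappa\|z\|_2^2
\end{equation}
both for $z=v_1-v_2$ and for $z=(v_1-v_2)_+$.

\subsection{Construction of the solution}

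\begin{lemma}\label{L:comp}
Let $u,v\in C([0,\infty);H)\cap W^{1,2}_{\rm loc}((0,\infty);H)$ take values in $X$ for a.e.~$t$, and let $u_0=u(0)$. Suppose that $u_t+Au=0$ a.e.~on $\{u>u_0\}$, and that $v\ge u_0$ and $v_t+Av\ge0$ a.e. Then $u\le v$.
\end{lemma}

\begin{proof}
The function $z=(u-v)_+$ vanishes at $t=0$ and outside $\{u>u_0\}$. Hence $\frac12\ddt\|z\|_2^2\le-(Au-Av,z)\le\kappa\|z\|_2^2$ by \eqref{mono}, and so $z=0$.
\end{proof}

Fix $u_0\in\Dc$ and take $a_n\in D_r$ with $a_n\to u_0$ in $H$. Along a subsequence, $g_n:=(Aa_n)_+$ converges weakly in $H$ to some $g\ge0$ with $\|g\|_2^2\le r$. Let $u$ be given by (F1) for
$$
\Phi:=\phi+j_{u_0,g},
$$
whose domain is $V$. By (F3) and (F4), for a.e.~$t$ we have $u(t)\in X$ and
\begin{equation}\label{flow}
u_t+Au=\mu,\quad -\mu\in\partial j_{u_0,g}(u).
\end{equation}
In particular, $0\le\mu\le g$ and $\|\mu(t)\|_2^2\le r$.

\begin{proposition}\label{P:key}
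The pair $(u,\mu)$ satisfies both \eqref{obs} and \eqref{pde}. Moreover, for a.e.~$t>0$,
\begin{equation}\label{compl}
\mu(t)\big(u(t)-u(s)\big)=0\quad\mbox{ for all } s\in[0,t].
\end{equation}
\end{proposition}

\begin{proof}
Put $z_n=(a_n-u)_+$ and $z=(u_0-u)_+$. By \eqref{flow}, \eqref{mono} and $Aa_n\le g_n$,
$$
\frac12\ddt\|z_n\|_2^2=(Au-\mu,z_n)\le(g_n-\mu,z_n)+\kappa\|z_n\|_2^2 .
$$
Integrate over $(0,t)$ and let $n\to\infty$. Since $z_n\to z$ in $H$ uniformly in time and $z(0)=0$, we obtain
$$
\frac12\|z(t)\|_2^2\le\int_0^t(g-\mu,z)\,\d s+\kappa\int_0^t\|z\|_2^2\,\d s .
$$
The first integral vanishes, because $\mu=g$ where $z>0$. Thus $z=0$ by Gronwall's inequality. Together with \eqref{dj}, this proves \eqref{obs}.

For $h>0$, Lemma~\ref{L:comp} now applies with $v=u(\cdot+h)$ and shows that $u$ is non-decreasing in time. For $0\le s\le t$ it follows that
$$
0\le\mu(t)\big(u(t)-u(s)\big)\le\mu(t)\big(u(t)-u_0\big)=0 ,
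$$
which is \eqref{compl}. Dividing by $t-s$ and letting $s\nearrow t$, we get $\mu u_t=0$.
\end{proof}

\subsection{Smoothing effect}
It remains to estimate a solution of $u_t+Bu=f$, where $f:=\mu+\kappa u$.

\medskip\noindent
{\bf Energy Inequality 1.} Testing by $u$ gives
\begin{equation}\label{e1}
\frac12\ddt\|u\|_2^2+2\phi(u)\le\kappa\|u\|_2^2+\sqrt r\,\|u\|_2 .
\end{equation}
This bounds $u$ and $f$ in $L^\infty(0,T;H)$, and $\phi(u)$ in $L^1(0,T)$, in terms of $r$ and $\|u_0\|_2$.

\medskip\noindent
{\bf Energy Inequality 2.} Expand $\|u_t+Bu\|_2^2$ and use (F2) for $\phi$. For $0<s<t$,
\begin{equation}\label{e2}
\int_s^t\big(\|u_t\|_2^2+\|Bu\|_2^2\big)\,\d\tau+2\phi(u(t))=2\phi(u(s))+\int_s^t\|f\|_2^2\,\d\tau .
\end{equation}
By (F1), one may take $s=0$ if $u_0\in V$. In any case, integration over $s\in(0,t)$ yields
\begin{equation}\label{e2w}
\int_0^t\tau\big(\|u_t\|_2^2+\|Bu\|_2^2\big)\,\d\tau+2t\phi(u(t))=\int_0^t\big(2\phi(u)+\tau\|f\|_2^2\big)\,\d\tau .
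\end{equation}

\medskip\noindent
{\bf Energy Inequality 3.} Let $w_h:=(u(\cdot+h)-u)/h\ge0$. By \eqref{compl}, $(\mu(\cdot+h)-\mu)w_h\le0$. Hence \eqref{mono} gives $\ddt\|w_h\|_2^2+2\|\nabla w_h\|_2^2\le2\kappa\|w_h\|_2^2$, so that
\begin{equation}\label{e3}
\|w_h(t)\|_2^2+2\int_s^t\|\nabla w_h\|_2^2\,\d\tau\le e^{2\kappa t}\|w_h(s)\|_2^2\quad\mbox{ for } 0\le s<t .
\end{equation}
Let $h\to0$ when $s,t>0$ are points of differentiability of $u$. By weak lower semicontinuity, $u_t\in L^2(s,t;H^1_0)$, and \eqref{e3} holds with $u_t$ in place of $w_h$. Multiply it by $ks^{k-1}$ for $k=1,2$ and integrate over $s\in(0,t)$. For a.e.~$t\in(0,T)$, we find
\begin{equation}\label{e3w}
t^k\|u_t(t)\|_2^2+2\int_0^t\tau^k\|\nabla u_t\|_2^2\,\d\tau\le e^{2\kappa T}M_k,
\end{equation}
where $M_k:=k\int_0^Ts^{k-1}\|u_t\|_2^2\,\d s$.

If $u_0\in X$, test \eqref{flow} by $u-u_0\ge0$ and use \eqref{obs} and \eqref{mono}:
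$$
\frac12\ddt\|u-u_0\|_2^2\le\|(Au_0)_-\|_2\|u-u_0\|_2+\kappa\|u-u_0\|_2^2 .
$$
Consequently,
\begin{equation}\label{e0}
\|w_h(0)\|_2\le e^{\kappa h}\|(Au_0)_-\|_2 .
\end{equation}
Taking $s=0$ in \eqref{e3}, we then obtain \eqref{e3w} for $k=0$, with $M_0:=\|(Au_0)_-\|_2^2$.

\begin{proof}[Proof of {\rm(i)--(iii)} of Theorem \ref{T:ex}]
Take $k=2,1,0$ in cases (i), (ii), (iii), respectively; in case (iii), note that $u_0\in D_r$ for $r$ large. Then $M_k<\infty$: use \eqref{e2w} for $k=2$, and \eqref{e2} with $s=0$ for $k=1$. Since $Bu=f-u_t$, it follows from \eqref{e3w} and (F4) that
\begin{equation}\label{e4}
t^{k/2}u_t\in L^2(0,T;H^1_0),\quad t^k\big(\|u\|_{H^2}^2+\|u\|_6^6\big)\in L^\infty(0,T).
\end{equation}
By (F4), the other integrability properties in (i) are contained in \eqref{e1} and \eqref{e2w}, and those in (ii) in \eqref{e2} with $s=0$.

By \eqref{e2}, $\phi(u)$ is continuous on $(0,T]$, and on $[0,T]$ if $u_0\in V$. As $u$ is continuous in $H$, it is weakly continuous in $V$ on the same interval. The two terms of $\phi(u)$ are then lower semicontinuous and have a continuous sum, so each is continuous. Uniform convexity of $H^1_0$ and $L^4$ gives continuity in $V$.

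Similarly, \eqref{e4} shows that $u$ is weakly continuous in $X$ on $(0,T]$, and on $[0,T]$ in case (iii). Finally, if $v_n$ is bounded in $X$ and $v_n\to v$ in $H$, then $Av_n\to Av$ weakly in $H$, and therefore
\begin{equation}\label{lsc}
\|(Av)_+\|_2\le\liminf_{n\to\infty}\|(Av_n)_+\|_2 .
\end{equation}
Thus the bound $\|(Au(t))_+\|_2^2=\|\mu(t)\|_2^2\le r$, valid for a.e.~$t$, implies $u(t)\in D_r$ for every $t>0$. By Proposition~\ref{P:key}, $u$ is a solution of (P). The proof of Theorem~\ref{T:ex} is complete.
\end{proof}

\section{Reformulation of (P) and comparison principle}\label{S:ref}

By Proposition~\ref{P:key}, the solution constructed above solves the obstacle problem. By Lemma~\ref{L:comp}, that problem has no other solution. This already proves~\cite[Theorem 5.1]{AE}. We now show that (P) has no other solution either.

\begin{theorem}[Reformulation and comparison]\label{T:ref}
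Let $N$ be arbitrary. Every solution of {\rm(P)} solves the obstacle problem. If $u,v$ are solutions of {\rm(P)} with $u(0)\le v(0)$, then $u\le v$. In particular, for $u_0\in\Dc$ the two problems have the same unique solution.
\end{theorem}

For $w\in H^1_0$, put
$$
\Lambda(w):=\inf\big\{\|\nabla\zeta\|_2^2\colon \zeta\in H^1_0,\ \zeta\ge w\big\}.
$$
This is the squared distance in $H^1_0$ from $w$ to the cone of non-positive functions. Hence $\Lambda$ is continuous, and $\Lambda(w)=0$ if and only if $w\le0$.

\begin{lemma}\label{L:env}
For each $w\in H^2\cap H^1_0$ there is $m\in H$ such that $0\le m\le(-\Delta w)_+$, $mw\ge0$, $(m,w)=\Lambda(w)$ and
$$
\Lambda(z)\ge\Lambda(w)+2(m,z-w)\quad\mbox{ for all } z\in H^1_0 .
$$
\end{lemma}

\begin{proof}
Let $g=(-\Delta w)_+$, and let $p$ minimize $\frac12\|\nabla p\|_2^2+j_{w,g}(p)$ over $H^1_0$. By (F3), $m:=-\Delta p$ satisfies \eqref{dj} with $v=p$ and $a=w$. In particular, $p\ge0$ by the maximum principle. Also
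$$
\|\nabla(w-p)_+\|_2^2=\big(-\Delta w-g,(w-p)_+\big)\le0,
$$
so $p\ge w$. Therefore $mw=mp\ge0$ and $(m,w)=\|\nabla p\|_2^2$. If $\zeta\in H^1_0$ and $\zeta\ge z$, then
$$
\|\nabla\zeta\|_2^2\ge\|\nabla p\|_2^2+2(m,\zeta-p)\ge\|\nabla p\|_2^2+2(m,z-w).
$$
The case $z=w$ shows that $\Lambda(w)=\|\nabla p\|_2^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ref}]
Let $u,v$ be solutions of (P) and $w=u-v$. Then
$$
w_t\le\big(\Delta w-(u^3-v^3)+\kappa w\big)_+ .
$$
For a.e.~$t$, apply Lemma~\ref{L:env} to $w(t)$. Where $m>0$ we have $\Delta w<0$ and $w\ge0$, whence $w_t\le\kappa w$. Thus $(m,w_t)\le\kappa\Lambda(w)$, and for $0<h<t$,
\begin{align*}
\frac{\Lambda(w(t))-\Lambda(w(t-h))}h
&\le2\kappa\Lambda(w(t))\\
&\quad+2\|\Delta w(t)\|_2\Big\|\frac{w(t)-w(t-h)}h-w_t(t)\Big\|_2 .
\end{align*}
The last term tends to $0$ in $L^1_{\rm loc}(0,\infty)$ as $h\to0$. Integrating in time and using Gronwall's inequality, we obtain
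\begin{equation}\label{contr}
\Lambda(w(t))\le e^{2\kappa(t-s)}\Lambda(w(s))\quad\mbox{ for } 0<s<t .
\end{equation}
Letting $s\to0$ and exchanging $u$ and $v$, we see that solutions in $C([0,\infty);H^1_0)$ are determined by their data.

Now let $u$ be any solution of (P). For a.e.~$s>0$ we have $u(s)\in X$, and $u(s+\cdot)$ belongs to $C([0,\infty);H^1_0)$. So $u(s+\cdot)$ is the solution constructed in \S\ref{S:e} from the datum $u(s)$. Hence $\mu(t)(u(t)-u(s))=0$ for a.e.~$t>s$. Letting $s\to0$ along a sequence gives \eqref{obs}. The remaining assertions follow from Lemma~\ref{L:comp}.
\end{proof}

\section{Global attractor and convergence to equilibria}\label{S:long}

By Theorems~\ref{T:ex} and~\ref{T:ref}, $S_tu_0:=u(t)$ defines a semigroup on $\Dc$ which leaves $D_r$ invariant. Equip $D_r$ with the metric of $V$. The next result recovers~\cite[Theorems 8.2 and 9.1]{AE}.

\begin{theorem}[Long-time behavior]\label{T:long}\
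\begin{enumerate}
\item[(i)] There is a nonempty compact set $\mathcal U\subset D_r$ such that $S_t\,\mathcal U=\mathcal U$ for all $t\ge0$, and each neighborhood of $\mathcal U$ contains $S_t\Dc$ for all large $t$. Every strictly invariant subset of $D_r$ lies in $\mathcal U$.
\item[(ii)] For each $u_0\in\Dc$, $u(t)$ converges as $t\to\infty$, strongly in $V$ and weakly in $X$, to a function $u_\infty$ satisfying
$$
u_\infty\ge u_0,\quad Au_\infty\ge0,\quad (u_\infty-u_0)Au_\infty=0\quad\mbox{ a.e.~in }\Omega .
$$
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{e1}, $Y:=\|u\|_2^2$ satisfies $Y'+cY^2\le C$, where $c,C>0$ depend only on $r$, $\kappa$ and $\Omega$. Hence $Y(t)\le(C/c)^{1/2}+1/(ct)$. Applying \eqref{e1}, \eqref{e2w} and \eqref{e3w} to $u(1+\cdot)$, we see that $S_2\Dc$ is bounded in $X$. Let $K$ be its closure in $H$. Then $K\subset D_r$ by \eqref{lsc}. Since $X$ embeds compactly in $V$, the set $K$ is compact in $V$, and the topologies of $H$ and $V$ agree on it.

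For two solutions with data $a,b\in\Dc$, \eqref{obs} gives
$$
(\mu_1-\mu_2,u_1-u_2)\le(\mu_1-\mu_2,a-b)\le2\sqrt r\,\|a-b\|_2 .
$$
By \eqref{mono}, it follows that
$$
\|S_ta-S_tb\|_2^2\le e^{2\kappa t}\big(\|a-b\|_2^2+4t\sqrt r\,\|a-b\|_2\big).
$$
So $S_t$ is continuous in $H$ and maps $K$ into itself. The compact sets $S_tK\supset S_{t+2}\Dc$ decrease with $t$, and hence they eventually lie in any neighborhood of $\mathcal U:=\bigcap_{t\ge0}S_tK$. Continuous maps commute with decreasing intersections of compact sets, so $S_t\,\mathcal U=\mathcal U$. A strictly invariant set lies in every $S_{t+2}\Dc$, and thus in $\mathcal U$. This proves (i).

For $t\ge2$, the monotone family $u(t)$ stays in $K$. It therefore converges as stated in (ii), and $Au(t)\to Au_\infty$ weakly in $H$. Testing \eqref{pde} by $u_t$ gives $\|u_t\|_2^2+\ddt\big(\phi(u)-\frac\kappa2\|u\|_2^2\big)=0$, so $u_t\in L^2(2,\infty;H)$. Choose $t_n\to\infty$ at which \eqref{obs} holds and such that $u_t(t_n)\to0$ in $H$. Then $\mu(t_n)\to Au_\infty$ weakly in $H$. Hence $Au_\infty\ge0$ and $(Au_\infty,u_\infty-u_0)=0$, which together with $u_\infty\ge u_0$ proves (ii).
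\end{proof}

\appendix

\section{A counterexample in dimension four}\label{A:four}

This appendix justifies Remark~\ref{R:four} and is not used elsewhere.

\begin{proposition}
Let $\Omega$ be the unit ball of $\mathbb R^4$ and fix $\kappa,T>0$. There is a family of pairs of solutions of {\rm(P)}, bounded in $C([0,T];H^1_0)\cap L^2(0,T;H^2)\cap L^6(0,T;L^6)$, for which \eqref{cd} holds with no common constant $C$.
\end{proposition}

\begin{proof}
\emph{Initial velocity.} Let $u_0\in X$. The quotients $w_h(0)$ of \S\ref{S:e} are non-negative and not less than $-\frac1h\int_0^hAu\,\d t$, which tends weakly to $-Au_0$. Any weak limit point of $w_h(0)$ is thus at least $(Au_0)_-$, and its norm is at most $\|(Au_0)_-\|_2$ by \eqref{e0}. Hence
\begin{equation}\label{vel}
\big(u(h)-u_0\big)/h\to(Au_0)_-\quad\mbox{ weakly in } H \mbox{ as } h\to0 .
\end{equation}

\emph{Profiles.} In this step, integrals are over $\mathbb R^4$. Let $U(x)=(1+|x|^2)^{-1}$. Then $-\Delta U=8U^3$, and $|\nabla U|^2\ge2U^2/|x|^2$ for $|x|\ge2$. Take $\chi\in C_c^\infty(1,\infty)$ with $\|\chi'\|_{L^2(\mathbb R)}<\|\chi\|_{L^2(\mathbb R)}$, and define $\zeta$ by $U\zeta=|x|^{-1}\chi(\log|x|)$. Integration by parts and polar coordinates give
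$$
\int U^2\zeta\Delta\zeta=\int|\nabla U|^2\zeta^2-\int|\nabla(U\zeta)|^2
\ge|\mathbb S^3|\big(\|\chi\|_{L^2(\mathbb R)}^2-\|\chi'\|_{L^2(\mathbb R)}^2\big)>0 .
$$
Fix $c>0$ such that $\sigma:=3c^2\int U^2\zeta\Delta\zeta-\int|\Delta\zeta|^2>0$. Put $\alpha=-cU$ and $\beta=\alpha+\vep\zeta$. Since $B\alpha=-(8c+c^3)U^3<0$, we can fix $\vep>0$ so small that $B\beta<0$ everywhere and
$$
\gamma:=\int(B\beta-B\alpha)\,\vep\Delta\zeta=\vep^2\sigma+O(\vep^3)>0 .
$$

\emph{Scaling.} For large $\lambda$, let $u_1,u_2$ be the solutions with data
$$
b_\lambda(x)=\lambda\Big(\beta(\lambda x)+\frac c{1+\lambda^2}\Big),\quad
a_\lambda(x)=\lambda\Big(\alpha(\lambda x)+\frac c{1+\lambda^2}\Big).
$$
These data belong to $X$. They are bounded in $V$, because the scaling preserves $\phi$ in $\mathbb R^4$. Since $a_\lambda\le0\le\Delta a_\lambda$, we have $(Aa_\lambda)_+\le\kappa|a_\lambda|$. For large $\lambda$, both $Aa_\lambda$ and $Ab_\lambda$ are negative on the support of $w_0:=b_\lambda-a_\lambda=\vep\lambda\zeta(\lambda\,\cdot)$, and they coincide elsewhere. So the data lie in one fixed set $D_r$. By \eqref{e1}, \eqref{e2} and (F4), the solutions are bounded in the stated spaces.

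By convexity, $y(h)-y(0)\ge2(w_0-\Delta w_0,w(h)-w_0)$. Hence \eqref{vel} yields
$$
\liminf_{h\to0}\frac{y(h)-y(0)}h\ge2\big(w_0-\Delta w_0,Aa_\lambda-Ab_\lambda\big)=\lambda^2\big(2\gamma+o(1)\big)
$$
as $\lambda\to\infty$. On the other hand, \eqref{cd} bounds the left-hand side by $Cy(0)$, and $y(0)$ stays bounded. Thus $C\to\infty$ as $\lambda\to\infty$.
\end{proof}

\end{document}
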